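\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ini}{in}

\title{K-stability for Fano varieties with torus action of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fano varieties on which an algebraic torus acts with general orbit of codimension two. Such a variety can have infinitely many equivariant special degenerations. We show that its K-stability is nevertheless decided by an explicit finite list of divisors over the quotient surface. This gives a finite criterion for the existence of K\"ahler-Einstein metrics and K\"ahler-Ricci solitons, and a formula for the greatest Ricci lower bound, in every dimension.
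\end{abstract}

\maketitle

\section{Introduction}
The existence of a K\"ahler-Einstein metric, or of a K\"ahler-Ricci soliton, on a Fano variety $X$ is governed by the signs of the Donaldson-Futaki invariants of its special degenerations. When a torus $T$ acts on $X$, only the equivariant degenerations matter \cite{DS,HL,BLXZ}. How much this helps depends on the \emph{complexity} of the action, that is, on the codimension of a general orbit. In complexity zero all these degenerations are products, which explains the theorem of Wang and Zhu \cite{WZ}. In complexity one, Ilten and S\"u\ss{} \cite{IS} classified them and reduced K-stability to finitely many inequalities, indexed by points of $\PP^1$.

In complexity two there is no such finite classification: the product of $\PP^2$ with a toric Fano variety already has infinitely many equivariant special degenerations, one for every Markov triple \cite{HP}. Miao and Wang \cite{MW} found solitons on two families of threefolds of complexity two, using a weighted form of the Abban-Zhuang method \cite{AZ}. In any complexity, Wang \cite{Wa} expressed K-stability as a condition on \emph{all} divisors over a quotient of $X$.

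We prove that in complexity two finitely many divisors suffice, and that they can be written down in advance. We attach to $X$ a smooth rational surface $Y$ with $\CC(Y)=\CC(X)^T$, and a curve $B\subset Y$. This curve consists of the discriminant of the quotient map together with generators for the effective divisor classes of $Y$. We obtain $B^+$ from $B$ by adding the finitely many fibers of conic bundles $Y\to\PP^1$ which are not transversal to $B$. The \emph{test divisors} are the components of $B$, the rupture divisors in the resolution of $B^+$, and finitely many blowups of weights $(1,1)$ and $(1,2)$. Every divisor $E$ over $Y$ has an invariant $\beta(E)$, which is an integral over the moment polytope.

\begin{ttheorem}[See Theorem~\ref{thm:main}]
Let $X$ be a Fano variety with klt singularities, and suppose that a maximal torus of $\Aut(X)$ acts with complexity two. Then $X$ admits a K\"ahler-Ricci soliton if and only if $\beta(E)>0$ for each of the finitely many test divisors $E$. The soliton is K\"ahler-Einstein if and only if the Futaki invariant vanishes.
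\end{ttheorem}

\noindent A non-trivial soliton on a threefold generates a torus of complexity at most two, so the theorem supplies the last case needed for a finite criterion for such solitons on all klt Fano threefolds.

Let us illustrate the list. Suppose that $Y=\PP^1\times\PP^1$ and that the discriminant is the graph $C$ of a rational function of degree $p\geq 2$. A ramification point of order $b$ gives a ruling tangent to $C$, and thus a rupture divisor $E$, namely a weighted blowup with weights $(1,b)$. It turns out that $\beta(E)$ is a positive multiple of $p-b$. No divisor other than these can have $\beta\leq0$, so $X$ is stable precisely when the function has no point of total ramification. In particular, the curves on $Y$ alone do not detect stability.

The proof runs as follows. The invariant $\beta$ involves a whole family of polarizations of $Y$, one for each point of the moment polytope. Unless these are proportional, it is in general not the invariant of a log del Pezzo pair. We first show that the worst valuation centered at a given point is monomial. A weighted blowup $E\cong\PP^1$ carries a configuration of weighted points, much as the quotient curve does in \cite{IS}. If at most two points have positive weight, we can slide $E$ to an equally bad valuation. If there are three or more, then either $E$ is a rupture divisor of $B$, or some curve which moves on $Y$ becomes negative on the blowup. An integral inequality forces such a curve to be the fiber of a conic bundle, apart from one borderline case.

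The paper is arranged as follows. Section~\ref{sec:kstab} recalls the valuative form of equivariant K-stability. In Section~\ref{sec:quotient} we construct $Y$ and compute Donaldson-Futaki invariants on it. Section~\ref{sec:test} contains the reduction to test divisors, and in Section~\ref{sec:criterion} we deduce the criterion. The same list also measures how unstable $X$ is:

\begin{ttheorem}[See Theorem~\ref{thm:ricci}]
The greatest Ricci lower bound of a Fano manifold with a torus action of complexity two is determined by the moment polytope, its Duistermaat-Heckman barycenter, and one explicit inequality for each test divisor.
\end{ttheorem}

\noindent This extends the formulas of Li \cite{Li} and Cable \cite{Ca} in complexity zero and one. Finally, Section~\ref{sec:applications} treats some classes of varieties for which the list is short or no integral has to be evaluated.

\section{Equivariant K-stability}
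\label{sec:kstab}
We work over $\CC$. Let $(X,\Delta_X)$ be a log Fano pair: it is projective and klt, and $-(K_X+\Delta_X)$ is an ample $\QQ$-divisor. Let a torus $T$ act effectively on the pair, with character lattice $M$ and dual lattice $N$. For sufficiently divisible $m$, the canonical linearization gives
\[
H^0(X,-m(K_X+\Delta_X))=\bigoplus_{u\in M}R_{m,u}.
\]
The \emph{moment polytope} $\Box\subset M_\RR$ is the closure of the set of $u/m$ with $R_{m,u}\neq0$. For $\xi\in N_\RR$, let $\nu_\xi$ be the probability measure on $\Box$ proportional to $e^{\langle u,\xi\rangle}$ times the Duistermaat-Heckman measure. There is a unique $\xi$ for which $\nu_\xi$ has barycenter $0$. We call it the \emph{soliton vector}; it is zero exactly when the Futaki invariant vanishes on $N$.

Let $v$ be a $T$-invariant divisorial valuation, with log discrepancy $A_X(v)$ with respect to the pair. Choose bases $\{s_{u,i}\}$ of the spaces $R_{m,u}$ adapted to $v$, and set
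\[
S_\xi(v)=\lim_{m\to\infty}\frac{\sum_{u,i}e^{\langle u,\xi\rangle/m}\,v(s_{u,i})}{m\sum_{u,i}e^{\langle u,\xi\rangle/m}},
\qquad \beta_\xi(v)=A_X(v)-S_\xi(v).
\]
An equivariant special test configuration determines such a $v$, and its modified Donaldson-Futaki invariant is a positive multiple of $\beta_\xi(v)$. We call $v$ \emph{vertical} if it is non-trivial on $\CC(X)^T$. The remaining $v$ come from one-parameter subgroups of $T$.

\begin{theorem}[{\cite{HL}, \cite[Theorem 1.3]{BLXZ}; see also \cite{Wa}}]
\label{thm:ytd}
Let $\xi$ be the soliton vector.
\begin{enumerate}
\item $(X,\Delta_X,\xi)$ is K-semistable if and only if $\beta_\xi(v)\geq0$ for all vertical $v$.
\item If $\beta_\xi(v)>0$ for all vertical $v$, then $(X,\Delta_X)$ admits a K\"ahler-Ricci soliton. The converse holds if $T$ is a maximal torus of $\Aut(X,\Delta_X)$.
\end{enumerate}
\end{theorem}

We will also use Zhuang's theorem \cite{Zh}: for $t<1$, the stability threshold satisfies $\delta(X,\Delta_X)\geq t$ if and only if $A_X(v)\geq tS_0(v)$ for all invariant divisorial $v$. For a Fano manifold, $\min\{1,\delta(X)\}$ is the greatest Ricci lower bound \cite{BBJ}.

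\section{The quotient surface}
\label{sec:quotient}
From now on the action has complexity two. The material of this section combines the description of torus actions by polyhedral divisors \cite{AH} with a version of the reduction in \cite{Wa}. We need a particular model of the quotient, so we give the details.

\subsection{Invariant valuations}
Choose an equivariant birational map $X\dashrightarrow Y\times T$, with $Y$ a smooth projective surface. The invariant divisorial valuations are given by
\[
v(f\chi^u)=k\ord_E(f)+\langle u,\zeta\rangle,\qquad f\in\CC(Y),
\]
where $E$ is a divisor over $Y$, $k\in\QQ_{\geq0}$ and $\zeta\in N_\QQ$. If $k>0$, we say that $v$ \emph{lies over} $E$. Trivializing $K_T$ by an invariant form, we write $s\in R_{m,u}$ as $\sigma\chi^u$, with $\sigma$ a rational section of $-mK_Y$. Let $A_Y$ denote the log discrepancy on $Y$. A computation on a toroidal model gives
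\begin{equation}
\label{eq:order}
v(s)=mA_X(v)+k\bigl(\ord_E(\operatorname{div}\sigma)-mA_Y(E)\bigr)+\langle u,\zeta\rangle .
\end{equation}

After blowing up $Y$, we may assume:
\begin{itemize}
\item[$(*)$] every vertical prime divisor of $X$ lies over a curve on $Y$.
\end{itemize}
Consider such a divisor, lying over $C$ and having coefficient $c$ in $\Delta_X$. Then $k$ is a positive integer, and by \eqref{eq:order} the section $s$ is regular along the divisor if and only if
\begin{equation}
\label{eq:regular}
\ord_C\sigma\geq m\,\ell(u/m),\qquad \ell(u)=1-\frac{1-c}{k}-\frac{\langle u,\zeta\rangle}{k}.
\end{equation}
Note that $\ell(0)\geq0$. For $u/m\in\Box$, these conditions define $R_{m,u}$. We call a curve $C\subset Y$ \emph{critical} unless exactly one divisor of $X$ lies over it and this divisor has $k=1$ and $c=0$. There are finitely many critical curves, and their union is the \emph{discriminant}.

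For rational $u\in\Box$, let $\Psi(u)$ be the divisor whose coefficient along $C$ is the infimum of $\frac1m\ord_C\sigma$ over all $m$ and all $\sigma\in R_{m,mu}$. Since the anticanonical ring is finitely generated, $\Psi$ is supported on finitely many curves, and its coefficients are convex, rational, piecewise affine functions on $\Box$. Set
\[
\D(u)=-K_Y-\Psi(u).
\]
This divisor is nef. For $u$ in the interior of $\Box$ it is big, and $R_{m,mu}=H^0(Y,\lfloor m\D(u)\rfloor)$. Thus the Duistermaat-Heckman measure is proportional to $\D(u)^2du$. The stable fixed part of a big divisor consists of negative curves. Hence the coefficient of $\Psi$ along $C$ is linear unless $C$ is critical or negative.

Put $\varphi_E(u)=\ord_E\Psi(u)-A_Y(E)$. The infimum of $v(s)/m$ over all sections is zero, and a big and nef divisor has asymptotic order zero along $E$. So \eqref{eq:order} yields
\begin{equation}
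\label{eq:A}
A_X(v)=-\min_{u\in\Box}\bigl(k\varphi_E(u)+\langle u,\zeta\rangle\bigr).
\end{equation}

\subsection{A model of Fano type}
\begin{proposition}
\label{prop:model}
We can choose $Y$ satisfying $(*)$ so that $\Psi(0)$ is effective, $(Y,\Psi(0))$ is klt, and $-K_Y-\Psi(0)$ is big and nef.
\end{proposition}
\begin{proof}
Taking $k=0$ in \eqref{eq:A} shows that $0$ is interior to $\Box$, so $\D(0)$ is big and nef. Taking $k=1$ and $-\zeta$ a rational subgradient of $\varphi_E$ at $0$ gives $-\varphi_E(0)=A_X(v)>0$. Hence all log discrepancies of $(Y,\Psi(0))$ are positive.

Write $\Psi(0)=\Psi^+-\Psi^-$ with effective divisors having no common component, and let $C$ be a component of $\Psi^-$. By \eqref{eq:regular}, no divisor of $X$ lies over $C$. So allowing further poles along $C$ creates no sections, and $\D(0)^2=\vol(\D(0)+\epsilon C)\geq(\D(0)+\epsilon C)^2$ for $\epsilon>0$. Therefore $\D(0)\cdot C=0$. If $\Psi^-\neq0$, the Hodge index theorem gives a component $C$ with $\Psi^-\cdot C<0$. Then $C^2<0$ and $K_Y\cdot C<0$, and contracting $C$ preserves smoothness and $(*)$. After finitely many steps, $\Psi^-=0$.
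\end{proof}

We fix such a $Y$ and call it a \emph{quotient surface} of $X$. It is of Fano type, and hence a rational Mori dream surface \cite{BCHM}. In particular its monoid of effective classes is finitely generated, and its nef cone is spanned by finitely many base point free classes.

\subsection{The Donaldson-Futaki invariant}
For a big and nef class $D$ and a divisor $E$ over $Y$, set
\[
S(D;E)=\frac1{D^2}\int_0^\infty\vol(D-\tau E)\,d\tau .
\]
Averaging \eqref{eq:order} over adapted bases and passing to the limit \cite[\S4]{LM}, we obtain
\begin{equation}
\label{eq:beta}
\beta_\xi(v)=-\int_\Box\Bigl(k\varphi_E(u)+kS(\D(u);E)+\langle u,\zeta\rangle\Bigr)d\nu_\xi .
\end{equation}

\begin{proposition}
\label{prop:df}
Let $\xi$ be the soliton vector and $\Delta=\int_\Box\Psi\,d\nu_\xi$. Then $\Delta$ is effective, it is supported on critical and negative curves, and $\beta_\xi(v)=k\beta(E)$, where
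\[
\beta(E)=A_{Y,\Delta}(E)-\int_\Box S(\D(u);E)\,d\nu_\xi .
\]
\end{proposition}
\begin{proof}
Linear functions have integral zero, and Jensen's inequality gives $\Delta\geq\Psi(0)\geq0$. Now apply \eqref{eq:beta}.
\end{proof}

\section{Test divisors}
\label{sec:test}
\subsection{The list}
In this section $Y$ is any smooth projective surface of Fano type. Let $B\subset Y$ be a reduced curve whose components generate the monoid of effective classes. In particular, $B$ contains every negative curve.

Let $B^+$ be the union of $B$ with all smooth fibers of conic bundles $Y\to\PP^1$ which do not meet $B$ transversally. This is again a curve: there are finitely many conic bundles, since their fiber classes span rays of the nef cone, and a general fiber is transversal to $B$. A \emph{rupture divisor} of a curve is an exceptional divisor of its minimal embedded resolution which meets the rest of the total transform in at least three points. Fix a finite set $\Xi\subset B$ containing all singular points of $B^+$ on $B$, and one smooth point of $B^+$ on each component of $B$.

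\begin{definition}
\label{def:test}
The \emph{principal test divisors} are the components of $B$ and the rupture divisors of $B^+$. The \emph{auxiliary test divisors} are the exceptional divisors obtained by blowing up a point of $\Xi$, or by then blowing up a point where this exceptional divisor meets the strict transform of $B$. These are weighted blowups with weights $(1,1)$ and $(1,2)$, respectively.
\end{definition}

Let $\Delta$ be an effective $\RR$-divisor supported on $B$, and let $\nu$ be a probability measure on a bounded set of big and nef classes. Put $\overline D=\int D\,d\nu$, and assume that
\[
H=-K_Y-\Delta-\overline D
\]
is nef. We write
\[
A(E)=A_{Y,\Delta}(E),\qquad S(E)=\int S(D;E)\,d\nu,\qquad \beta=A-S,\qquad \delta=A/S .
\]

\begin{theorem}
\label{thm:surface}
\leavevmode
\begin{enumerate}
\item If $\beta\geq0$ on the principal test divisors, then $\beta\geq0$ on all divisors over $Y$.
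\item Suppose that $\beta>0$ on the principal test divisors, but that $\beta$ vanishes on some divisor over $Y$. Then $\nu$-almost every class is pulled back along one birational morphism from $Y$ to $\PP^1\times\PP^1$ or to $\PP^2$. Moreover, $\beta$ vanishes on an auxiliary test divisor, with weights $(1,1)$ in the first case and $(1,2)$ in the second.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:proof}. Until then we assume that $(Y,\Delta)$ is klt, and we fix a point $x\in Y$.

We will use the following \emph{averaging principle}. Any two filtrations of a vector space have a common adapted basis \cite[Lemma 3.1]{AZ}. Hence a linear inequality between two valuations which holds on all effective divisors also holds between their averages for a class $D$. Here the average of $\ord_E$ is $S(D;E)$, and the average of a valuation with values in $\mathbb Z^2$ is the barycenter of its Okounkov body.

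\subsection{Weighted blowups}
\label{sec:blowups}
Let $\pi:Y_E\to Y$ be a weighted blowup of $x$, with coprime weights $\ord_Ez=a\leq b=\ord_Ey$ in local coordinates $(z,y)$. Set
\[
\lambda=\frac1{ab}=-E^2 .
\]
The strict transforms of $\{y=0\}$ and $\{z=0\}$ meet $E$ in points $p_y$ and $p_z$, which are quotient singularities of orders $n_{p_y}=a$ and $n_{p_z}=b$. We put $n_p=1$ at the other points of $E$, and call $p$ \emph{smooth} if $n_p=1$. Strict transforms on $Y_E$ are marked by a prime, and $K=K_{Y_E}$.

For $D$ big and nef, let $[0,\tau_D)$ be the range of $\tau\geq0$ in which $\pi^*D-\tau E$ is big. Write $\pi^*D-\tau E=P(\tau)+Z(\tau)$ for the Zariski decomposition, and put
\[
d(\tau)=P(\tau)\cdot E,\qquad f_p(\tau)=(Z(\tau)\cdot E)_p,\qquad\text{so that}\quad d+\sum_pf_p=\lambda\tau .
\]
We recall the following from \cite[\S6.2]{LM} and \cite{KLM}. The negative part $Z(\tau)$ is continuous, piecewise affine and non-decreasing in $\tau$, and does not contain $E$. The function $d$ is positive on $(0,\tau_D)$, and $2\int d\,d\tau=D^2$. The Okounkov body for the flag $(E,p)$ has the slice $[f_p,f_p+d]$ over $\tau$. This description of the slices holds for every big class, over the appropriate range of $\tau$.

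For a function $g$ of $(D,\tau)$ we write
\[
\EE g=\int\Bigl(\frac2{D^2}\int_0^{\tau_D}g\cdot d(\tau)\,d\tau\Bigr)d\nu .
\]
Then $\EE1=1$ and $\EE\tau=S(E)$. With $t=\delta(E)$, define the \emph{weights}
\[
w_p=1-\frac1{n_p}+(\Delta'\cdot E)_p+t\,\EE f_p,\qquad \bar d=t\,\EE d>0 .
\]
We call $p$ \emph{special} if $w_p>0$. Since $\Delta'\cdot E=\lambda\ord_E\Delta$ and $t\,\EE\tau=a+b-\ord_E\Delta$, we have
\begin{equation}
\label{eq:sum}
\sum_pw_p+\bar d=2 .
\end{equation}
We call $p$ \emph{light} if $w_p+\bar d/2\leq1$, or equivalently if $w_p$ is at most the sum of the other weights. If $a\geq2$, every smooth point is light, because $w_{p_y}+w_{p_z}\geq1$.

The next lemma is a case of the Abban-Zhuang inequality \cite{AZ}; see \cite{Fu} for a version with several polarizations.

\begin{lemma}
\label{lem:az}
If a divisor $F$ is centered at a smooth light point $q\in E$, then $\delta(F)\geq\delta(E)$.
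\end{lemma}
\begin{proof}
Let $c=A_{Y_E,E}(F)$. By inversion of adjunction, every effective divisor $\Theta$ on $Y$ satisfies
\[
\ord_F\Theta\leq\ord_F(E)\ord_E\Theta+c\,(\Theta'\cdot E)_q .
\]
Averaging gives $S(F)\leq\ord_F(E)S(E)+c\,\EE(f_q+d/2)$. Taking $\Theta=\Delta$ gives $A(F)\geq\ord_F(E)A(E)+c(1-(\Delta'\cdot E)_q)$. Thus $A(F)-tS(F)\geq c(1-w_q-\bar d/2)\geq0$.
\end{proof}

\begin{lemma}
\label{lem:adjunction}
Let $\Gamma\neq E$ be a curve on $Y_E$ through a smooth point $q\in E$, with $\Gamma^2=-e<0$. Then either $(K+E)\cdot\Gamma\geq e$, or else $\Gamma\cong\PP^1$ meets $E$ only at $q$, $\Gamma\cdot E=1$, $e$ is an integer, and $(K+E)\cdot\Gamma=e-1$. In both cases $(K+E)\cdot\Gamma\geq0$.
\end{lemma}
\begin{proof}
Apply adjunction on the normalization of $\Gamma$. The point $q$ contributes at least $(\Gamma\cdot E)_q$ to the different. Every other point of $\Gamma\cap E$ contributes at least $1$, since $(Y_E,E+\Gamma)$ is not plt there. So if $(K+E+\Gamma)\cdot\Gamma<0$, then $\Gamma$ meets $E$ only at $q$, and transversally. It then lies in the smooth locus, and $(K+E+\Gamma)\cdot\Gamma=2p_a(\Gamma)-1$ forces $p_a(\Gamma)=0$.
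\end{proof}

\subsection{Monomial valuations}
Let $(z,y)$ be formal coordinates at $x$. For real $s>0$, let $\mu_s$ be the monomial valuation with $\mu_s(z)=1$ and $\mu_s(y)=s$. Among the monomials of lowest weight in a power series $f$, let $\ini_s^+(f)\in\mathbb Z^2$ be the exponent of the one with the smallest power of $y$, and $\ini_s^-(f)$ the exponent of the one with the largest. For $s=b/a$, these are the flag valuations of $(E,p_y)$ and $(E,p_z)$, up to a linear change of coordinates. Indeed, the exponent $(i,j)$ corresponds to order $ai+bj$ along $E$, and to intersection number $j/a$ at $p_y$, respectively $i/b$ at $p_z$.

Let $O_s^\pm(D)\subset\RR^2$ be the Okounkov bodies of $\ini^\pm_s$; their variation with $s$ was studied on $\PP^2$ in \cite{CFKLRS}. Let $\bg^\pm(s)$ be the $\nu$-average of their barycenters. We set $S(s)=\bg^\pm_1(s)+s\,\bg^\pm_2(s)$, $A(s)=1+s-\mu_s(\Delta)$ and $\delta(s)=A(s)/S(s)$. For rational $s$ this is $\delta$ of the corresponding weighted blowup.

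\begin{lemma}
\label{lem:derivative}
The function $S(s)$ is concave, with right derivative $\bg_2^+(s)$ and left derivative $\bg_2^-(s)$.
\end{lemma}
\begin{proof}
The averaging principle gives $S(s')\leq\bg_1^\pm(s)+s'\bg_2^\pm(s)$ for all $s,s'$. So $S$ is concave, and the $\bg_2^\pm(s)$ are supergradients. For fixed $f$ we have $\ini_{s'}^\pm(f)=\ini_s^+(f)$ when $s'$ is slightly larger than $s$. Hence $O^\pm_{s'}(D)$ eventually contains any compact subset of the interior of $O_s^+(D)$. All these convex bodies have area $D^2/2$, so they converge to $O_s^+(D)$ as $s'$ decreases to $s$. They are uniformly bounded, and therefore $\bg^\pm(s')\to\bg^+(s)$. The left derivative is handled in the same way.
\end{proof}

Let $\delta_x$ be the infimum of $\delta(F)$ over the divisors $F$ with center $x$. By continuity, $\delta(s)\geq\delta_x$ for all $s$. Put
\[
\bc^\pm(s)=\ini_s^\pm(\Delta)+\delta(s)\,\bg^\pm(s)-(1,1).
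\]
Then $\bc^\pm_1+s\,\bc^\pm_2=0$, and for $s=b/a$ we have
\begin{equation}
\label{eq:c}
w_{p_y}+\bar d/2=1+\bc_2^+/a,\qquad w_{p_z}+\bar d/2=1+\bc_1^-/b .
\end{equation}
The following is a form of the sharpness of the Abban-Zhuang inequality at a minimizer, cf.~\cite{Wa}.

\begin{lemma}
\label{lem:critical}
Suppose that $s\geq1$ and $\delta(s)=\delta_x$. If $s$ is irrational, then $\bc^+(s)=0$. If $s$ is rational, then every point of the corresponding divisor $E$ is light.
\end{lemma}
\begin{proof}
The function $\delta_xS-A$ has a maximum at $s$, so $\bc_2^+\leq0\leq\bc_2^-$ by Lemma~\ref{lem:derivative}. For irrational $s$ we have $\bc^+=\bc^-$, which proves the first claim. For rational $s$, the points $p_y$ and $p_z$ are light by \eqref{eq:c}. If $a\geq2$, the other points are always light. If $a=1$, any smooth point becomes $p_y$ after a change of coordinates.
\end{proof}

We now choose the coordinates. Let $E_1$ be the blowup of $x$. Given $E_j$, let $p_j\in E_j$ be a smooth point of largest weight, and let $E_{j+1}$ be its blowup. Then $E_j$ is a weighted blowup with weights $(1,j)$. We fix formal coordinates such that the branch $\{y=0\}$ passes through all the $p_j$.

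\begin{proposition}
\label{prop:minimum}
Suppose $\delta_x\leq1$. Then either some curve $C\subset Y$ has $\delta(C)\leq\delta_x$, or there is a largest $s\geq1$ with $\delta(s)=\delta_x$.
\end{proposition}
\begin{proof}
Let $F$ have center $x$, and put $s=\ord_Fy/\ord_Fz$. If $s<1$, then $F$ is centered at a point of $E_1$ other than $p_1$. If $s\geq1$, let $E$ be the weighted blowup for $s$. Then either $F=E$, or $F$ is centered at a point of $E$ other than $p_y$ and $p_z$. In each case the center is a smooth light point: by the choice of $p_j$ if $a=1$, and automatically if $a\geq2$. Lemma~\ref{lem:az} now gives $\delta_x=\inf_{s\geq1}\delta(s)$.

It remains to study $s\to\infty$. Fix a very ample $L$ and $\epsilon>0$. Distinct curves $C_1,C_2$ satisfy
\[
\mu_s(C_1)\mu_s(C_2)/s\leq C_1\cdot C_2\leq(L\cdot C_1)(L\cdot C_2).
\]
So for $s>\epsilon^{-2}$, at most one curve $C$ has $\mu_s(C)/s>\epsilon L\cdot C$. The function $\mu_s(C)/s$ is non-increasing. Its limit is $1$ if $C$ contains the branch $\{y=0\}$, and $0$ otherwise.

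Suppose that a curve $C$ contains this branch. For large $s$, every effective $\Theta$ then satisfies $\mu_s(\Theta)\leq\mu_s(C)\ord_C\Theta+\epsilon s\,L\cdot\Theta$. Averaging gives $\limsup S(s)/s\leq S(C)$. Since $A(s)/s\to A(C)$, we get $\liminf\delta(s)\geq\delta(C)$. If there is no such curve, the same argument gives $\delta(s)\to\infty$. The proposition follows.
\end{proof}

\subsection{At most two special points}
The next result lets us slide a minimizer. It replaces, for our family of polarizations, the finite generation theorem of \cite{LXZ}.

\begin{proposition}
\label{prop:slide}
Suppose that $s_0\geq1$, $t=\delta(s_0)\leq1$ and $\bc^+(s_0)=0$. Then $\delta(s)=t$ for all $s$ slightly larger than $s_0$.
\end{proposition}
\begin{proof}
By convexity of the global Okounkov cone, $\bg^+(s_0)$ is interior to $O^+_{s_0}(\overline D)$. The class $-K_Y-\Delta-t\overline D$ is nef, so it contains an effective $\RR$-divisor missing $x$. Thus $\bc^+(s_0)=0$ implies that $(1,1)$ is interior to $O^+_{s_0}(-K_Y)$. Choose finitely many effective $\RR$-divisors $\Theta_i\equiv-K_Y$ such that $(1,1)$ is interior to the convex hull of the points $\ini^+_{s_0}(\Theta_i)$. Choose an interval $I=(s_0,s_0+\epsilon)$ without integers on which the equation of each component of $\Delta$ and of the $\Theta_i$ has a single monomial of lowest weight. Then $A(s)$ is affine on $I$. It suffices to show that $O_s^\pm(L)$ is constant on $I$ for every big line bundle $L$. For then $tS-A$ is affine on $I$, with value $0$ and right derivative $\bc_2^+=0$ at $s_0$.

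Let $s\in I$ be rational, with weighted blowup $E$.

\emph{Step 1: $O_s^+(L)=O_s^-(L)$.} Some convex combination $\Theta$ of the $\Theta_i$ has exponent $(1+\eta,1+\eta)$ with $\eta>0$. Its strict transform $\Theta'$ meets $E$ only in the singular points $p_y,p_z$, and
\[
\Theta'\equiv-(K+E)-\eta(a+b)E .
\]
A negative curve $\Gamma\neq E$ through a smooth point of $E$ would have $\Theta'\cdot\Gamma\geq0$, contradicting Lemma~\ref{lem:adjunction}. So $f_q=0$ for all smooth $q$ and every big class. The slices of the two bodies therefore coincide.

\emph{Step 2: every lattice point $\alpha$ of $O_s^\pm(L)$ is the value of a section of $L$.} The point $\alpha+(1,1)$ is interior to $O_s^\pm(L-K_Y)$. Let $\rho:\widetilde Y\to Y$ be the minimal resolution of $Y_E$. Up to a unimodular transformation, $\ini_s^\pm$ is the valuation of a flag $(E,p)$ on $\widetilde Y$. Let $(j,i)$ be the flag coordinates of $\alpha+(1,1)$. Then $G=\rho^*(L-K_Y)-jE$ is big, and its Zariski decomposition $G=P+Z$ satisfies $E\not\subset Z$ and
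\[
(Z\cdot E)_p<i<(Z\cdot E)_p+P\cdot E .
\]
Since $\lceil P\rceil=G-\lfloor Z\rfloor$, it follows that
\[
(\lfloor Z\rfloor\cdot E)_p\leq i-1\leq(\lfloor Z\rfloor\cdot E)_p+\lceil P\rceil\cdot E-2 .
\]
Kawamata-Viehweg vanishing, which on a surface needs no normal crossing hypothesis \cite{Sa}, gives $H^1(K_{\widetilde Y}+\lceil P\rceil)=0$. So every section of $K_E+\lceil P\rceil|_E$ lifts to $\widetilde Y$. As $E\cong\PP^1$, we obtain a section of $K_{\widetilde Y}+E+G$ whose restriction to $E$ has order $i-1$ at $p$. It comes from some $\sigma\in H^0(Y,L)$ for which $\rho^*\operatorname{div}\sigma+K_{\widetilde Y/Y}$ has flag value $(j-1,i-1)$. The flag value of $K_{\widetilde Y/Y}$ is that of $zy$ minus $(1,1)$. Hence $\ini_s^\pm(\sigma)=\alpha$.

By these two steps, the finite sets $V_s^\pm=\ini_s^\pm(H^0(L)\setminus0)$ agree for rational $s\in I$. They agree trivially for irrational $s$. Moreover $V^\pm_{s'}$ equals $V_s^+$ for $s'$ slightly above $s$, and $V_s^-$ for $s'$ slightly below $s$. So $V^\pm_s$ is constant on $I$. Applying this to all multiples of $L$ completes the proof.
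\end{proof}

\subsection{Three or more special points}
\begin{proposition}
\label{prop:three}
Let $E$ be a weighted blowup of $x$ with $\delta(E)\leq1$, all of whose points are light, and with at least three special points. Then either $E$ is a rupture divisor of $B^+$, or $\delta(E)=1$ and the conclusion of Theorem~\ref{thm:surface}(2) holds.
\end{proposition}
\begin{proof}
We multiply all classes $D$ by $t=\delta(E)$. This leaves the weights unchanged and arranges that $\EE\tau=A(E)$. The class $H$ stays nef, and it becomes big if $t<1$.

Call a smooth special point $q$ \emph{loose} if $q\notin B'$. Then $\EE f_q>0$, so there is a curve $\Gamma\neq E$ through $q$ with $\Gamma^2=-e<0$. Its image $\Gamma_Y$ is not contained in $B$, so $\Gamma_Y^2\geq0$.

\emph{Step 1: $\Gamma$ meets $E$ once.} The coefficient of $\Gamma$ in $Z(\tau)$ is at least $(\tau E-\pi^*D)\cdot\Gamma/e$. From $\pi^*(K_Y+\Delta)=K+\Delta'+(1-A(E))E$ we get
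\begin{equation}
\label{eq:mean}
\EE\bigl[(\tau E-\pi^*D)\cdot\Gamma\bigr]=(K+E)\cdot\Gamma+\Delta'\cdot\Gamma+H\cdot\Gamma_Y ,
\end{equation}
where the last two terms are non-negative. If $(K+E)\cdot\Gamma\geq e$, then $w_q\geq1$, which is impossible for a light point. So the second case of Lemma~\ref{lem:adjunction} holds, and $\Gamma_Y^2=ab-e$.

Put $m=D\cdot\Gamma_Y$, a function of $D$. For $\tau>m$ the curve $\Gamma$ lies in $Z(\tau)$, and $Z(\tau)\cdot\Gamma=m-\tau$. The derivative of $Z(\tau)$ is effective, so its coefficient along $\Gamma$ is at least $1/e$. Writing a dot for the derivative in $\tau$, we have
\begin{equation}
\label{eq:slope}
f_q\geq\frac{(\tau-m)_+}e,\qquad \dot f_q\geq\frac1e\ \text{ for }\tau>m,\qquad \EE(\tau-m)\geq e-1+H\cdot\Gamma_Y .
\end{equation}

\emph{Step 2: either $a=1$ and $\Gamma_Y^2=0$, or $(a,b,e)=(1,2,1)$.} Set $r=(ab-e)/e\geq0$. If $r=0$, then $w_q\geq1-1/ab$, and \eqref{eq:sum} gives $1/a+1/b+1/ab>1$. For coprime $a\leq b$ this forces $a=1$.

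Suppose $r>0$, and fix $D$ with $m<\tau_D$. We have $\dot d\leq\lambda$ everywhere, and $\dot d\leq\lambda-1/e=-r\lambda$ for $\tau>m$. With $h=d(m)$, this gives $d(m-\sigma)\geq h-\lambda\sigma$ and $d(m+\sigma)\leq h-r\lambda\sigma$ for $\sigma\geq0$. Also $h\leq\lambda m$. Hence
\[
J:=\int_m^{\tau_D}(\tau-m)\,d(\tau)\,d\tau\leq\frac{h^3}{6r^2\lambda^2},
\]
and
\[
\int_0^m(m-\tau)\,d(\tau)\,d\tau\geq\frac{h^3}{6\lambda^2}\geq r^2J,\qquad
\int_0^md(\tau)^2d\tau\geq\frac{h^3}{3\lambda}\geq2r^2\lambda J .
\]
Integration by parts gives $\int_m^{\tau_D}d(\tau)^2d\tau\geq2r\lambda J$. Put $U=\EE(\tau-m)_+$ and $V=\EE(m-\tau)_+$. Integrating over $D$, and using $(1+r)\lambda=1/e$ and \eqref{eq:slope}, we obtain
\[
V\geq r^2U,\qquad \bar d\geq\frac{2rU}e,\qquad w_q\geq\frac Ue,\qquad U-V\geq e-1 .
\]
Since $U+V>0$, we have $U>0$ and $r\leq1$. If $e=1$, this means $(a,b)=(1,2)$.

If $e\geq2$, then $1/e\leq r<1$ and $U\geq(e-1)/(1-r^2)$. Therefore
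\[
w_q+\bar d\geq\frac{e-1}{e}\cdot\frac{1+2r}{1-r^2}\geq\frac{e+2}{e+1}\geq1+\frac1{ab}.
\]
By \eqref{eq:sum}, the smooth points other than $q$ then have total weight at most $-(1-1/a)(1-1/b)$. So $a=1$ and there are at most two special points, a contradiction.

In both remaining cases $\Gamma_Y$ is a smooth rational curve. If $\Gamma_Y^2=0$, it is a \emph{fiber} of a conic bundle. If $(a,b,e)=(1,2,1)$, then $\Gamma_Y^2=1$, and it is the pullback of a \emph{line} under a birational morphism $Y\to\PP^2$.

\emph{Step 3: no loose point, or a single loose point whose curve is a fiber.} In the second case $\Gamma_Y$ is not transversal to $B$. Indeed, if $b=1$, then $B'$ meets $E$ in two points, so $B$ is singular at $x$. If $b\geq2$, then $B'$ meets $E$ in a smooth point, so a branch of $B$ is tangent to $\Gamma_Y$. Thus in both cases, three points of $E$ are singular on $Y_E$ or lie on the strict transform of $B^+$. On the smallest embedded resolution of $B^+$ containing $E$, the curve $E$ then meets the rest of the total transform at least three times. If $E$ did not lie on the minimal resolution, it would come from the last blowup and meet the rest at most twice. So $E$ is a rupture divisor of $B^+$.

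\emph{Step 4: the remaining cases.} Either there are two loose points, with curves $\Gamma_1,\Gamma_2$, or there is one loose point whose curve is a line. In the latter case we call this curve both $\Gamma_1$ and $\Gamma_2$. Let $m_i,e_i$ be the corresponding data, and put $\bar m=(m_1+m_2)/2$ and
\[
d_0(\tau)=\lambda\bigl(\tau-(\tau-m_1)_+-(\tau-m_2)_+\bigr).
\]
We have $1/e_i\geq\lambda$, and $1/e_i=2\lambda$ for a line. So $d-d_0$ is non-increasing by \eqref{eq:slope}, and it vanishes at $0$. The function $d_0$ is symmetric about $\bar m$. Thus $\tau_D\leq2\bar m$, and after extending $d$ by zero we have $d(\bar m+\sigma)\leq d(\bar m-\sigma)$ for $0\leq\sigma\leq\bar m$. It follows that $\EE(\tau-\bar m)\leq0$.

Comparison with \eqref{eq:slope} shows that $e_i=1$ and $H\cdot\Gamma_{i,Y}=0$, and that $d=d_0$ on $(0,2\bar m)$ for almost every $D$. In particular $H$ is not big, so $t=1$. Two distinct lines would make $d-d_0$ non-constant. So we have either two fibers and $b=1$, or one line and $b=2$. Furthermore, $d=d_0$ forces $f_p=0$ away from the points of $\Gamma_1$ and $\Gamma_2$. Since there are three special points, $\Delta'$ must pass through a smooth point of $E$.

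For almost every $D$ we have $D^2=2\int d_0\,d\tau=2\lambda m_1m_2$. For a line this reads $D^2=(D\cdot\Gamma_Y)^2$, so $D$ is a multiple of $\Gamma_Y$ by the Hodge index theorem. For two fibers, the same theorem gives $(\Gamma_{1,Y}\cdot\Gamma_{2,Y})D^2\leq2m_1m_2$, with equality only for $D$ in their span. So $\Gamma_{1,Y}\cdot\Gamma_{2,Y}=1$, and $D$ lies in this span. In either case $D$ is pulled back along a birational morphism $\phi$ to $\PP^2$ or to $\PP^1\times\PP^1$.

If $x$ is a singular point of $B^+$, then $E$ is itself an auxiliary test divisor. Otherwise $x$ lies on a single component $B_1$ of $B$, and $\ord_EB_1=b$. Let $\widehat x\in\Xi$ be a smooth point of $B^+$ on $B_1$, and let $\widehat E$ be the auxiliary test divisor at $\widehat x$ with weights $(1,b)$. Then $A(\widehat E)=A(E)$. The curves contracted by $\phi$ lie in $B$, and $B_1$ is not one of them because it meets $\Gamma_{1,Y}$. So $\phi$ is an isomorphism near $x$ and $\widehat x$. Automorphisms act transitively on the points of $\PP^1\times\PP^1$ and on the tangent directions of $\PP^2$. Hence $S(\widehat E)=S(E)$, and $\beta(\widehat E)=0$.
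\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}
\label{sec:proof}
Suppose first that $(Y,\Delta)$ is not klt. It is known that a component or a rupture divisor then has $A\leq0$, cf.~\cite{ST}; here is the argument. Rescale $\Delta$ so that the pair is log canonical but not klt, and take the crepant pullback to the minimal embedded resolution of $B^+$. If no component of $B$ has coefficient $1$, then the exceptional curves of coefficient $1$ form a non-empty forest. Let $E$ be one of them which meets at most one other. By adjunction, the coefficients of the neighbours of $E$ add up to $2$, so it has at least three neighbours. In either case some principal test divisor has $\beta<0$, and there is nothing to prove.

Now let $(Y,\Delta)$ be klt, and let $E_0$ be a divisor with $\delta(E_0)\leq1$. It suffices to show that either some principal test divisor has $\delta\leq\delta(E_0)$, or $\delta(E_0)=1$ and the conclusion of (2) holds.

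If $C\not\subset B$ is a curve on $Y$, then $C-B_i$ is linearly equivalent to an effective divisor for some component $B_i$ of $B$. So $S(B_i)\geq S(C)$ and $A(B_i)\leq1=A(C)$, which gives $\delta(B_i)\leq\delta(C)$. Thus we are done if any curve on $Y$ has $\delta\leq\delta(E_0)$.

Otherwise $E_0$ is centered at a point $x$, and Proposition~\ref{prop:minimum} provides a largest $s\geq1$ with $\delta(s)=\delta_x\leq\delta(E_0)$. By Proposition~\ref{prop:slide}, $\bc^+(s)\neq0$. By Lemma~\ref{lem:critical}, $s$ is rational and all points of the corresponding divisor $E$ are light.

Assume that $E$ has at most two special points. Since all points are light, there are either none, or two of equal weight. In the second case $p_y$ is one of them, being either singular or a smooth point of largest weight. In both cases \eqref{eq:sum} gives $w_{p_y}+\bar d/2=1$. Then $\bc^+(s)=0$ by \eqref{eq:c}, a contradiction. So $E$ has at least three special points, and Proposition~\ref{prop:three} finishes the proof. \qed

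\section{The criterion}
\label{sec:criterion}
Let $(X,\Delta_X)$ be a log Fano pair with a $T$-action of complexity two, and let $Y$ be a quotient surface. Choose a curve $B\subset Y$ which contains the discriminant and whose components generate the effective classes. Define test divisors as in Definition~\ref{def:test}.

\begin{theorem}
\label{thm:main}
Let $\xi$ be the soliton vector, and let $\beta$ be as in Proposition~\ref{prop:df}.
\begin{enumerate}
\item $(X,\Delta_X,\xi)$ is K-semistable if and only if $\beta(E)\geq0$ for every principal test divisor $E$.
\item If $\beta(E)>0$ for every test divisor $E$, then $(X,\Delta_X)$ admits a K\"ahler-Ricci soliton, which is K\"ahler-Einstein exactly when $\xi=0$. The converse holds if $T$ is a maximal torus of $\Aut(X,\Delta_X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:surface} to $\Delta=\int\Psi\,d\nu_\xi$ and the image of $\nu_\xi$ under $\D$; here $H=0$. Then use Proposition~\ref{prop:df} and Theorem~\ref{thm:ytd}.
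\end{proof}

\begin{remark}
The volumes which occur can be computed from finitely many Zariski chambers. Let $E$ be an exceptional test divisor, and let $Y_E\to Y$ extract it. If $\beta(E)\leq0$, then $\overline D-A(E)E$ is big, and hence so is $-K_{Y_E}$. So we may discard $E$ unless the minimal resolution of $Y_E$ has big anticanonical class. In that case it is a Mori dream surface \cite{TVV}.
\end{remark}

The next result needs no assumption on the Futaki invariant.

\begin{theorem}
\label{thm:ricci}
Let $\bar u$ be the barycenter of $\nu_0$. For $0<t<1$, put $u_t=-t\bar u/(1-t)$. Then $\delta(X,\Delta_X)\geq t$ if and only if $u_t\in\Box$ and
\[
A_Y(E)\geq(1-t)\ord_E\Psi(u_t)+t\int_\Box\bigl(\ord_E\Psi(u)+S(\D(u);E)\bigr)d\nu_0
\]
for every principal test divisor $E$. For a Fano manifold, the supremum of these $t$ is the greatest Ricci lower bound.
\end{theorem}
\begin{proof}
By \eqref{eq:A} and \eqref{eq:beta}, the quantity $A_X(v)-tS_0(v)$ equals
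\[
-(1-t)\min_{u\in\Box}\bigl(k\varphi_E(u)+\langle u-u_t,\zeta\rangle\bigr)-tk\int_\Box\bigl(\varphi_E(u)+S(\D(u);E)\bigr)d\nu_0 .
\]
For $k=0$, this is non-negative for all $\zeta$ if and only if $u_t\in\Box$. Assume so. For $k=1$, the largest value of the minimum as $\zeta$ varies is $\varphi_E(u_t)$, by convexity. Hence $\delta(X,\Delta_X)\geq t$ if and only if the stated inequality holds for all $E$ over $Y$.

The divisor $\Delta=(1-t)\Psi(u_t)+t\int\Psi\,d\nu_0$ is at least $\Psi(0)$, and it is supported on $B$ because linear coefficients cancel. Now apply Theorem~\ref{thm:surface}(1) to this $\Delta$ and the classes $t\D(u)$, for which $H=(1-t)\D(u_t)$ is nef.
\end{proof}

\section{Applications}
\label{sec:applications}
We begin with a quotient for which no exceptional divisor is needed, as in complexity one.

\begin{theorem}
Suppose that $Y$ is the del Pezzo surface of degree five and that the discriminant is contained in its ten lines. Then $(X,\Delta_X,\xi)$ is K-semistable if and only if $\beta\geq0$ on the ten lines. If these inequalities are strict and $\D(u)$ is ample for some $u$, then $(X,\Delta_X)$ admits a K\"ahler-Ricci soliton.
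\end{theorem}
\begin{proof}
Let $B$ be the union of the lines, which has simple normal crossings. For each conic bundle, six lines lie in singular fibers and the other four are disjoint sections. So $B^+=B$, and there are no rupture divisors. Ampleness is an open condition, so it rules out the situation of Theorem~\ref{thm:surface}(2).
\end{proof}

In other cases the discriminant alone decides the matter, whatever the dimension, the moment polytope and the soliton vector may be.

\begin{theorem}
\label{thm:automatic}
\leavevmode
\begin{enumerate}
\item Suppose that $Y=\PP^2$ and that the discriminant is a non-empty simple normal crossing curve whose components have degree at least $3$. Then $(X,\Delta_X)$ admits a K\"ahler-Ricci soliton.
\item Suppose that $Y=\PP^1\times\PP^1$ and that the discriminant is a smooth curve $C$ of bidegree $(p,q)$, with $p\geq q\geq1$ and $p\geq2$. Then $(X,\Delta_X,\xi)$ is K-semistable. It admits a K\"ahler-Ricci soliton unless $q=1$ and some ruling has contact of order $p$ with $C$. In this last case there is no soliton, provided that $T$ is maximal.
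\end{enumerate}
\end{theorem}
\begin{proof}
There are no negative curves. As in the proof of Proposition~\ref{prop:model}, it follows that some divisor of $X$ lies over every curve, and the coefficient of $\Psi$ is the maximum of the functions $\ell$ in \eqref{eq:regular}. Along a critical curve this maximum is either positive at $0$ or not affine near $0$. So every critical curve has positive coefficient in $\Delta$.

For (1), write $\Delta=\sum c_iC_i$ and $\kappa=\deg\Delta$. Then $0<\kappa<3$, so $c_i<1$. Let $B$ consist of the $C_i$ and a general line. There are no rupture divisors. The line has $\beta=\kappa/3>0$. A component of degree $d_i\geq 3$ has
\[
\beta(C_i)=1-c_i-\frac{3-\kappa}{3d_i}\geq1-\frac1{d_i}-\frac{2c_i}3>0 .
\]
A blowup $E$ with weights $(1,2)$ has $\beta(E)=\kappa-\ord_E\Delta>0$, since $\ord_EC_i\leq2<d_i$. By Theorem~\ref{thm:surface}, $\beta$ is positive on all divisors.

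For (2), write $\Delta=cC$, and let $F_1,F_2$ be rulings with $C\cdot F_1=p$ and $C\cdot F_2=q$. Then $\overline D\cdot F_1=2-cp>0$, so $c<1$. Let $B$ consist of $C$ and two general rulings. We have $S(D;F_2)=D\cdot F_1/2$ and $S(D;C)\leq D\cdot F_1/2p$. Together with the symmetric formula, this gives
\[
\beta(F_1)=\frac{cq}2,\qquad\beta(F_2)=\frac{cp}2,\qquad\beta(C)\geq1-\frac1p-\frac c2>0 .
\]
The rupture divisors of $B^+$ and the ordinary blowups are monomial with respect to the two rulings through their center. On such divisors $S$ is linear in the weights, so
\[
\beta(E)=\frac c2\bigl(q\ord_EF_1+p\ord_EF_2\bigr)-c\ord_EC .
\]
This is positive for an ordinary blowup. At a contact of order $b\geq2$ with $F_2$, it equals $\frac c2(q+pb-2b)>0$. At a contact of order $b\leq p$ with $F_1$, it equals $\frac c2(qb+p-2b)\geq0$, with equality only for $q=1$ and $b=p$. We conclude by Theorems~\ref{thm:surface} and~\ref{thm:ytd}.
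\end{proof}

\begin{remark}
The threefolds 2.28 and 3.14 of Mori and Mukai's list have quotient $\PP^2$ and a smooth cubic as discriminant. So Theorem~\ref{thm:automatic}(1) recovers the solitons found in \cite{MW}.
\end{remark}

\begin{thebibliography}{CFKLRS}
\bibitem[AZ]{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).
\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).
\bibitem[BBJ]{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson, \emph{A variational approach to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BLXZ]{BLXZ} H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{The existence of the K\"ahler-Ricci soliton degeneration}, Forum Math. Pi 11 (2023).
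\bibitem[Ca]{Ca} J.~Cable, \emph{Greatest lower bounds on Ricci curvature for Fano T-manifolds of complexity one}, Bull. Lond. Math. Soc. 51 (2019).
\bibitem[CFKLRS]{CFKLRS} C.~Ciliberto, M.~Farnik, A.~K\"uronya, V.~Lozovanu, J.~Ro\'e and C.~Shramov, \emph{Newton-Okounkov bodies sprouting on the valuative tree}, Rend. Circ. Mat. Palermo 66 (2017).
\bibitem[DS]{DS} V.~Datar and G.~Sz\'ekelyhidi, \emph{K\"ahler-Einstein metrics along the smooth continuity method}, Geom. Funct. Anal. 26 (2016).
\bibitem[Fu]{Fu} K.~Fujita, \emph{On the coupled stability thresholds of graded linear series}, arXiv:2412.04019.
\bibitem[HP]{HP} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).
\bibitem[HL]{HL} J.~Han and C.~Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).
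\bibitem[IS]{IS} N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017).
\bibitem[KLM]{KLM} A.~K\"uronya, V.~Lozovanu and C.~Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. 229 (2012).
\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[Li]{Li} C.~Li, \emph{Greatest lower bounds on Ricci curvature for toric Fano manifolds}, Adv. Math. 226 (2011).
\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).
\bibitem[MW]{MW} M.~Miao and L.~Wang, \emph{K\"ahler-Ricci solitons on Fano threefolds with non-trivial moduli}, arXiv:2309.14212.
\bibitem[Sa]{Sa} F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. 51 (1984).
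\bibitem[ST]{ST} K.~Smith and H.~Thompson, \emph{Irrelevant exceptional divisors for curves on a smooth surface}, Contemp. Math. 448 (2007).
\bibitem[TVV]{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco, \emph{Big rational surfaces}, Math. Ann. 351 (2011).
\bibitem[Wa]{Wa} L.~Wang, \emph{A valuative criterion of K-polystability}, arXiv:2406.06176.
\bibitem[WZ]{WZ} X.-J.~Wang and X.~Zhu, \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004).
\bibitem[Zh]{Zh} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).
\end{thebibliography}

\end{document}
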